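\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Bim}{{}_A\Mm_A}

\begin{document}

\title[Braidings and central elements]
{Braidings on the category of bimodules, central elements and Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D20, 16H05, 18M15}
\keywords{braided category, canonical R-matrix, centered bimodule, Azumaya algebra, H-separable algebra}

\begin{abstract}
Agore, Caenepeel and Militaru classified the braidings on the bimodules over an algebra $A$ by canonical R-matrices, and showed that they are symmetries. We give a short proof of their theorem. One identity shows that, in the presence of an R-matrix, every bimodule is generated by its central elements. On these elements the braiding is the switch map, for which the axioms of a symmetry are evident. The proof also shows that the braiding is always unique, and it removes the flatness and freeness hypotheses from their theorem on the invariants functor.
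\end{abstract}

\maketitle

\section*{Introduction}
A braiding is a coherent rule for exchanging the factors of a tensor product. In the category $\Bim$ of bimodules over a $k$-algebra $A$, the rule $m\ot_A n\mapsto n\ot_A m$ does not in general respect the relations of $\ot_A$, and one may ask what can take its place. Agore, Caenepeel and Militaru \cite[Theorems 2.1 and 2.2]{ACM} gave the answer. Braidings on $\Bim$ correspond to canonical R-matrices, that is, to the invertible solutions in $A\ot A\ot A$ of five equations. These equations reduce to one centralizing condition and two normalizations, and every braiding is a symmetry. Hermann \cite{Hermann} observed that the proof of the correspondence also covers lax braidings, and Sciandra and Simons \cite{SS} dualized the classification to bicomodules. A longer route to the correspondence, through bialgebroids, is indicated in \cite[Remarks 2.4]{ACM}.

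The proof in \cite{ACM} moves factors between two copies of an R-matrix. Separate calculations of this kind give the invertibility of $R$, the second normalization, the cyclic invariance of $R$, each of the two hexagon identities, and the symmetry. We replace these calculations by a single one, Lemma~\ref{le:central}, which says that every bimodule is generated by its central elements. The map attached to $R$ switches central elements, so it is a symmetry and does not depend on $R$. The identities for $R$ are then read off from the braiding. The result is Theorem~\ref{th:main}. It contains the two theorems just quoted, and adds that one normalization is enough and that there is never more than one braiding. In \cite{ACM}, uniqueness is obtained for algebras that are commutative or free over $k$.

The other main result of that paper, \cite[Theorem 2.6]{ACM}, concerns the invariants functor $G=(-)^A$. For $A$ flat over $k$, it says that $G$ is separable exactly when it is fully faithful, and that a braiding then exists. The converse is proved there for $A$ free. We deduce all of this from the same lemma, for arbitrary $A$, in Theorem~\ref{th:functor}. Corollary~\ref{co:azumaya} then describes the algebras whose bimodules are braided, and recovers the characterization of central simple algebras in \cite[Corollary 2.7]{ACM}.

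Several ingredients are known. We take from \cite{ACM} the evaluation of a braiding on the free bimodule, and the cancellation in the step (b)$\Rightarrow$(c) below. Bimodules generated by their central elements are called centered, and the switch map on their tensor products is due to Skeide \cite{Skeide}; see also \cite[Proposition A.8]{FMR}. The algebras all of whose bimodules are centered are the H-separable algebras of Hirata and Sugano \cite{Hirata,Sugano}. Their separability is \cite[Theorem 2.2]{Hirata}, and their relation to Azumaya algebras over epimorphic extensions of $k$ is classical; see the introduction of \cite{MM}. We prove what we need from these sources. The step that appears to be new is Lemma~\ref{le:central}, which leads from an R-matrix to H-separability with no hypothesis on the $k$-module $A$.

\section{Preliminaries}

\subsection*{Bimodules}
Throughout, $k$ is a commutative ring, $\ot=\ot_k$, and $A$ is a $k$-algebra with center $Z$ and tensor powers $A^{(n)}$. The two actions of $k$ on a bimodule $M$ are required to agree. We call the elements of
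\[
M^A=\{z\in M\mid az=za \text{ for all } a\in A\}
\]
\emph{central}. If $y\in M^A$ and $z\in N^A$, then $y\ot_A z$ is central in $M\ot_A N$.

The bimodule $E=A\ot A$, with the outer actions, is free on $u=1\ot 1$: each $m\in M$ determines a bimodule map $f_m:E\to M$ with $f_m(u)=m$. We identify $E\ot_A E$ with $A^{(3)}$ by $a_1ua_2\ot_A ua_3=a_1\ot a_2\ot a_3$, and $E\ot_A E\ot_A E$ with $A^{(4)}$ in the same way.

\subsection*{Azumaya algebras and separable functors}
This subsection is not used before Theorem~\ref{th:functor}. The functor $F=A\ot-$ from $k$-modules to $\Bim$ is left adjoint to $G=(-)^A$, with unit and counit
\[
\eta_X:X\to (A\ot X)^A,\quad x\mapsto 1\ot x;\qquad
\varepsilon_M:A\ot M^A\to M,\quad a\ot z\mapsto az.
\]
As for any right adjoint, $G$ is fully faithful if and only if $\varepsilon$ is invertible, and separable if and only if $\varepsilon$ has a natural section \cite{Rafael}.

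The algebra $A$ is \emph{central} if $k\to Z$ is bijective, \emph{separable} if some $e=e^1\ot e^2\in E^A$ satisfies $e^1e^2=1$ (summation understood), and \emph{Azumaya} if it is both. Equivalently, $A$ is Azumaya when $F$ and $G$ are inverse equivalences \cite[Theorem III.5.1]{KO}. Over a field, the Azumaya algebras are the finite dimensional central simple algebras. Finally, $k\to Z$ is an epimorphism of rings if and only if $z\ot 1=1\ot z$ in $Z\ot Z$ for all $z\in Z$ \cite{Silver}.

\subsection*{Braided monoidal categories}
We suppress the associativity and unit constraints of $\Bim$. A \emph{braiding} is a natural isomorphism of bimodules $c_{M,N}:M\ot_A N\to N\ot_A M$ subject to the hexagon identities
\begin{align}
c_{M\ot_A N,P}&=(c_{M,P}\ot_A N)\circ(M\ot_A c_{N,P}),\label{eq:hex1}\\
c_{M,N\ot_A P}&=(N\ot_A c_{M,P})\circ(c_{M,N}\ot_A P).\label{eq:hex2}
\end{align}
It is a \emph{symmetry} if $c_{N,M}\circ c_{M,N}$ is always the identity. Taking $N=P=A$ in \eqref{eq:hex2} shows that the automorphism $c_{M,A}$ of $M$ is idempotent, so it is the identity. By \eqref{eq:hex1}, the same is true of $c_{A,M}$.

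\section{Braidings and central elements}

We write $R=R^1\ot R^2\ot R^3$ for an element of $A^{(3)}$, omitting the summation sign, and $r=r^1\ot r^2\ot r^3$ for a second copy of it. Following \cite{ACM}, we call $R$ a \emph{canonical R-matrix} if it is invertible in $A^{(3)}$ and, for all $a\in A$,
\begin{align}
R^1\ot R^2\ot aR^3&=R^1a\ot R^2\ot R^3,\label{eq:bal}\\
aR^1\ot R^2\ot R^3&=R^1\ot R^2a\ot R^3,\label{eq:left}\\
R^1\ot aR^2\ot R^3&=R^1\ot R^2\ot R^3a,\label{eq:C}\\
R^1\ot R^2\ot 1\ot R^3&=r^1R^1\ot r^2\ot r^3R^2\ot R^3,\label{eq:R1}\\
R^1\ot 1\ot R^2\ot R^3&=R^1\ot R^2r^1\ot r^2\ot R^3r^3.\label{eq:R2}
\end{align}
We also consider the normalization
\begin{equation}\label{eq:N}
R^1R^2\ot R^3=1\ot 1.
\end{equation}
Together, \eqref{eq:C} and \eqref{eq:N} give
\begin{equation}\label{eq:slide}
R^1aR^2\ot R^3=R^1R^2\ot R^3a=1\ot a.
\end{equation}

\begin{lemma}\label{le:central}
If some $R\in A^{(3)}$ satisfies \eqref{eq:C} and \eqref{eq:N}, then $M=AM^A=M^AA$ for every bimodule $M$.
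\end{lemma}

\begin{proof}
Applying $a_1\ot a_2\mapsto a_2ba_1$ to \eqref{eq:slide}, we get $r^3\,b\,r^1a\,r^2=ab$ for all $a,b\in A$. Write $r=\sum_i r_i^1\ot r_i^2\ot r_i^3$, and for $m\in M$ put
\[
m_i=R^2\,(r_i^1R^1r_i^2\,m)\,R^3,
\]
where only the terms of $R$ are summed. This expression begins with $R^2$ and ends with $R^3$, so $am_i=m_ia$ by \eqref{eq:C}. Moreover,
\[
\sum_i r_i^3m_i=(r^3R^2r^1R^1r^2)\,mR^3=R^1R^2mR^3=m.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
Let $A$ be any $k$-algebra. Every braiding on $\Bim$ has the form
\begin{equation}\label{eq:c}
c_{M,N}(m\ot_A n)=R^1nR^2\ot_A mR^3
\end{equation}
for a unique $R\in A^{(3)}$. For $R\in A^{(3)}$, the following are equivalent:
\begin{enumerate}
\item[(a)] formula \eqref{eq:c} defines a braiding;
\item[(b)] $R$ is a canonical R-matrix;
\item[(c)] $R$ satisfies \eqref{eq:C} and \eqref{eq:N}.
\end{enumerate}
Thus braidings correspond bijectively to canonical R-matrices. There is at most one braiding, it is a symmetry, and its R-matrix satisfies
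\begin{gather}
R^{-1}=R^2\ot R^1\ot R^3,\qquad R=R^2\ot R^3\ot R^1=R^3\ot R^1\ot R^2,\label{eq:cyc}\\
R^1R^2\ot R^3=R^1\ot R^2R^3=R^2\ot R^3R^1=1\ot 1.\label{eq:norms}
\end{gather}
\end{theorem}

\begin{proof}
Formula \eqref{eq:c} forces $R=c_{E,E}(u\ot_A u)$. Conversely, for this $R$, naturality of a braiding $c$ with respect to $f_m$ and $f_n$ gives \eqref{eq:c}.

\smallskip\noindent\underline{(a)$\Rightarrow$(b)}.
Evaluated at $m=n=u$, the statements that \eqref{eq:c} is $A$-balanced, left linear and right linear are \eqref{eq:bal}, \eqref{eq:left} and \eqref{eq:C}. The hexagon identities read
\begin{align*}
R^1pR^2\ot_A m\ot_A nR^3&=r^1R^1pr^2\ot_A mr^3\ot_A R^2nR^3,\\
R^1n\ot_A pR^2\ot_A mR^3&=R^1nR^2\ot_A r^1pr^2\ot_A mR^3r^3,
\end{align*}
and at $m=n=p=u$ they are \eqref{eq:R1} and \eqref{eq:R2}. Since $c_{E,A}$ is the identity, \eqref{eq:N} holds. Applying $a_1\ot a_2\ot a_3\ot a_4\mapsto a_1a_3\ot a_2\ot a_4$ to \eqref{eq:R2} therefore gives
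\[
1\ot 1\ot 1=R\,(r^2\ot r^1\ot r^3).
\]
Switching the first two tensor factors gives the product in the opposite order. So $R$ is invertible, with the inverse stated in \eqref{eq:cyc}.

\smallskip\noindent\underline{(b)$\Rightarrow$(c)}.
Multiplication of the two middle factors turns \eqref{eq:R2} into $R=R\,(1\ot r^1r^2\ot r^3)$. Cancel $R$ and multiply the first two factors to get \eqref{eq:N}.

\smallskip\noindent\underline{(c)$\Rightarrow$(a)}.
Let $t(m,n)$ be the right-hand side of \eqref{eq:c}. For $z\in N^A$ and $a\in A$, equation \eqref{eq:slide} gives
\begin{equation}\label{eq:switch}
t(m,za)=z\ot_A R^1aR^2mR^3=z\ot_A ma.
\end{equation}
As $z$ is central, it follows that, for $b,b'\in A$,
\[
t(mb,za)=z\ot_A mba=t(m,bza),\qquad t(bm,zab')=b\,t(m,za)\,b'.
\]
The elements $za$ span $N$ by Lemma~\ref{le:central}. Hence \eqref{eq:c} defines bimodule maps $c_{M,N}$. They are natural by their formula, and $c_{M,N}(m\ot_A z)=z\ot_A m$ for central $z$.

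By the lemma again, a tensor product of bimodules is generated by tensors of central elements, so the remaining axioms can be tested on these. For central $x,y,z$, the map $c_{N,M}\circ c_{M,N}$ fixes $x\ot_A y$. Both sides of \eqref{eq:hex1} send $x\ot_A y\ot_A z$ to $z\ot_A x\ot_A y$, and both sides of \eqref{eq:hex2} send it to $y\ot_A z\ot_A x$. Thus $c$ is a symmetry.

\smallskip\noindent\underline{Uniqueness and cyclic invariance}.
The expression $z\ot_A ma$ in \eqref{eq:switch} does not involve $R$. So there is at most one braiding, and at most one $R$ satisfying (c). For this $R$ we have $R^1\ot R^2R^3=1\ot 1$, because $c_{A,E}$ is the identity. Together with \eqref{eq:bal}, this says that $R^2\ot R^3\ot R^1$ also satisfies (c), so it equals $R$. A second rotation gives $R=R^3\ot R^1\ot R^2$, and \eqref{eq:N} for this expression is the last normalization in \eqref{eq:norms}.
\end{proof}

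\begin{remark}
If $A$ is free over $k$, one can expand the first factor of $R$ in a basis, and \eqref{eq:C} shows that the coefficients lie in $E^A$. This is how freeness enters in \cite[Lemma 2.5]{ACM}. In Lemma~\ref{le:central}, the maps $a\mapsto r_i^1ar_i^2$ take the place of the coordinate functions, and they are supplied by $R$ itself.
\end{remark}

We turn to the invariants functor.

\begin{theorem}\label{th:functor}
For any $k$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is fully faithful;
\item[(ii)] $G$ is separable;
\item[(iii)] some $R\in A\ot E^A$ satisfies $R^1R^2\ot R^3=1\ot 1$;
\item[(iv)] exactly one $R\in A\ot E^A$ satisfies this equation;
\item[(v)] $\Bim$ has a braiding.
\end{enumerate}
These conditions imply that $A$ is separable. The functors $F$ and $G$ are inverse equivalences, that is, $A$ is Azumaya, if and only if the conditions hold and $A$ is central.
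\end{theorem}

\begin{proof}
The equation in (iii) says that $\varepsilon_E(R)=u$. So (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv)$\Rightarrow$(iii) follow from the description of (i) and (ii) in terms of $\varepsilon$. If $R$ is as in (iii), its image in $A^{(3)}$ satisfies \eqref{eq:C} and \eqref{eq:N}, so (v) holds by Theorem~\ref{th:main}.

\smallskip\noindent\underline{(v)$\Rightarrow$(i)}.
Let $R$ be the canonical R-matrix. By Lemma~\ref{le:central}, $\varepsilon_M$ is surjective. Define $\theta:M\to A\ot M$ by $\theta(m)=R^3\ot R^1mR^2$. For $z\in M^A$, equation \eqref{eq:slide} gives
\[
\theta(az)=R^3\ot R^1aR^2z=a\ot z.
\]
Thus $\theta\circ\varepsilon_M$ is the map $A\ot M^A\to A\ot M$ induced by the inclusion, and it suffices to show that this map is injective. For flat $A$, the case considered in \cite{ACM}, this is automatic.

In general, we show that $A$ is separable. By the lemma, $u$ is a finite sum $\sum_i a_ie_i$ with $a_i\in A$ and $e_i\in E^A$. The set $I=\{e^1e^2\mid e\in E^A\}$ is an ideal of $Z$. For $a\in A$ we have $e_i^1a\ot e_i^2\in E^A$, so
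\[
a=f_a(u)=\sum_i a_i\,(e_i^1ae_i^2)\in\sum_i a_iI.
\]
Hence $A$ is a finitely generated $Z$-module with $IA=A$. Nakayama's lemma gives $s\in I$ with $(1-s)A=0$. So $1=s=e^1e^2$ for some $e\in E^A$. Now $m\mapsto e^1me^2$ is a $k$-linear projection of $M$ onto $M^A$, and $A\ot M^A\to A\ot M$ is injective.

\smallskip
It remains to show that, under these conditions, $\eta$ is invertible exactly when $A$ is central. Necessity is clear, since $\eta_k$ is the map $k\to Z$. If $A$ is central, then $\pi(a)=e^1ae^2$ is a projection of $A$ onto $k$. The map $\pi\ot X$ sends $1\ot x$ to $x$, and for $w\in(A\ot X)^A$ we have $\eta_X((\pi\ot X)(w))=e^1we^2=w$. So $\eta_X$ is invertible.
\end{proof}

\begin{corollary}\label{co:azumaya}
The category $\Bim$ has a braiding if and only if $A$ is Azumaya over $Z$ and $k\to Z$ is an epimorphism of rings. If $k$ is a field and $A\neq 0$, this happens if and only if $A$ is a finite dimensional central simple $k$-algebra.
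\end{corollary}

\begin{proof}
Suppose that a braiding exists. Then $A$ is separable over $k$, hence over $Z$. For $z\in Z$, equations \eqref{eq:N} and \eqref{eq:slide} give
\[
z\ot 1=R^1zR^2\ot R^3=1\ot z
\]
in $A\ot A$. Applying the projection $a\mapsto e^1ae^2$ of $A$ onto $Z$ to both factors gives the same equality in $Z\ot Z$. So $k\to Z$ is an epimorphism. Conversely, if $k\to Z$ is an epimorphism, the tensor powers of $A$ over $k$ and over $Z$ coincide. If $A$ is also Azumaya over $Z$, it has a canonical R-matrix over $Z$ by Theorem~\ref{th:functor}, and this is a canonical R-matrix over $k$. Finally, over a field, $z\ot 1=1\ot z$ forces $z\in k1$.
\end{proof}

\begin{example}
Let $A=M_d(k)$, with matrix units $e_{ij}$. For an element $n$ of a bimodule, the elements $n_{ij}=\sum_l e_{li}ne_{jl}$ are central and $n=\sum_{i,j}n_{ij}e_{ij}$. Taking $n=u$ shows that (iii) holds. By \eqref{eq:switch}, the braiding sends $m\ot_A n$ to $\sum_{i,j}n_{ij}\ot_A me_{ij}$. Hence $R=\sum_{i,j,l}e_{li}\ot e_{jl}\ot e_{ij}$, which after renaming the indices is the R-matrix of \cite[Example 2.9]{ACM}.
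\end{example}

\end{document}
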